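\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title[Failure of multiple recurrence along $k!\,2^m3^n$]{Failure of multidimensional and polynomial recurrence along $k!\,2^m3^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis, Host, and Kra proved that the integers $k!\,2^m3^n$ form a set of Bohr recurrence and raised the question of their multiple recurrence. We show that for commuting transformations the answer is negative, even topologically: some finite coloring of $\Z^3$ has no monochromatic $3\times3\times3$ grid whose mesh is of this form. The polynomial van der Waerden and Szemer\'edi theorems fail along the same set, already for one transformation. Both statements extend to all finitely generated semigroups. No nilsystem detects these failures, whereas in general $\Z^4$-systems the multiple return times inside the set can be prescribed arbitrarily.
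\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Notions of multiple recurrence}\label{SS:notions}
A basic problem of ergodic Ramsey theory is to decide to which sets the return times in a multiple recurrence theorem can be confined. Call $R\subset\N$ a \emph{set of multiple recurrence for commuting transformations} if, whenever $T_1,\dots,T_\ell$ are commuting measure preserving transformations of a probability space $(X,\mu)$ and $\mu(A)>0$, we have
$$
\mu(A\cap T_1^{-r}A\cap\dots\cap T_\ell^{-r}A)>0\quad\text{for some }r\in R.
$$
Requiring this only for $T_j=T^j$ gives the weaker notion of \emph{multiple recurrence for powers}. Furstenberg and Katznelson~\cite{FK} proved that $\N$ has the stronger property. The topological counterpart is Gallai's theorem: for every finite $F\subset\Z^d$, every finite coloring of $\Z^d$ admits a monochromatic set $x+rF$ with $r\in\N$. Bergelson and Leibman~\cite{BL} extended both results to patterns that depend polynomially on $r$.

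One coloring suffices to refute both the topological and the measurable property. Suppose that $0\in F$ and that some finite coloring has no monochromatic set $x+rF$ with $r\in R$. Let $X$ be a minimal subset of its orbit closure under the shifts $T^v$, and let $A\subset X$ be a non-empty set obtained by fixing the color at the origin. Then $A$ is open, it has positive measure for every invariant probability measure on $X$, and $\bigcap_{v\in F}T^{-rv}A=\emptyset$ for all $r\in R$. The same applies to polynomial patterns.

The classical obstructions to multiple recurrence come from rotations and, more generally, from nilsystems (see~\cite{FLW}). Alweiss~\cite{A} showed that there are others, by constructing a set for that purpose (see also~\cite{G}). We find an obstruction that does not come from a nilsystem for one of the standard test cases of the subject.

\subsection{Non-lacunary semigroups}
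A multiplicative semigroup $\Sigma\subset\N$ is \emph{non-lacunary} if it is not contained in the powers of one integer. Furstenberg~\cite{F} proved that $\Sigma\alpha$ is then dense modulo $1$ for each irrational $\alpha$. Building on this, Frantzikinakis, Host, and Kra~\cite{FHK} proved that every rotation of a torus is recurrent along
$$
\{k!\,2^m3^n\colon k,m,n\in\N\},
$$
and along its image under any non-constant integer polynomial vanishing at $0$. They recall the question of whether this set is a set of topological recurrence, and ask more generally about measurable multiple recurrence. Our first result answers the latter question negatively for commuting transformations.

\begin{theorem}\label{T:main}
There is a finite coloring of $\Z^3$ in which no set
$$
x+r\{0,1,2\}^3,\qquad x\in\Z^3,\quad r=k!\,2^m3^n,
$$
is monochromatic. Hence $\{k!\,2^m3^n\colon k,m,n\in\N\}$ is not a set of multiple recurrence for commuting transformations, in either the measurable or the topological sense.
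\end{theorem}

The proof uses only $15$ points of the grid, so $14$ commuting transformations suffice. Without the factor $k!$ there is an obstruction modulo $5$, and Liu~\cite{Liu} has shown that recurrence then fails even for some weakly mixing system. The factorial removes all congruence obstructions.

What we use about the set is that it has boundedly many multiplicative coordinates, in the following sense.

\begin{definition}
A \emph{chain} is an infinite set $\{a_0<a_1<\cdots\}\subset\N$ in which each element divides the next. For a prime $p$, it is a \emph{$p$-chain} if $p$ divides every quotient $a_{n+1}/a_n$. Chains are \emph{coprime} if any two elements taken from different chains are coprime. A set $R\subset\N$ has \emph{width at most $d$} if it is covered by finitely many product sets $K_1\cdots K_d$, where $K_1,\dots,K_d$ are coprime and each $K_i$ is a $p_i$-chain for some prime $p_i$.
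\end{definition}

If only $d-1$ primes divide elements of $\Sigma$, then $\{k!\,s\colon k\in\N,\ s\in\Sigma\}$ has width at most $d$ (Lemma~\ref{L:width}). Thus Theorem~\ref{T:main} follows from the case $d=3$ of the next result.

\begin{theorem}\label{T:general}
Let $R\subset\N$ have width at most $d$.
\begin{enumerate}[\upshape(i)]
\item There is a finite coloring of $\Z^d$ with no monochromatic set
$$
x+r\bigl(\{0,1\}^d\cup\{1,2\}^d\bigr),\qquad r\in R.
$$
\item For every non-constant $P\in\Z[t]$ with $P(0)=0$, there is a finite coloring of $\Z^{d+1}$ with no monochromatic set
$$
x+P(r)\{0,1\}^{d+1},\qquad r\in R,\quad P(r)\neq0.
$$
\end{enumerate}
\end{theorem}

In particular, multiple recurrence for commuting transformations fails for each of the sets $\{P(k!\,p^mq^n)\}$ shown in~\cite{FHK} to be sets of Bohr recurrence.

\subsection{Polynomial patterns for one transformation}
Different powers of $r$ can play the role of different directions. This gives an obstruction in $\Z$ itself.

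\begin{theorem}\label{T:poly}
Let $R\subset\N$ have width at most $d$. There is a finite coloring of $\Z$ with no monochromatic set
$$
\{x+\epsilon_1r+\epsilon_2r^2+\dots+\epsilon_{d+1}r^{d+1}\colon \epsilon_1,\dots,\epsilon_{d+1}\in\{0,1\}\},\qquad r\in R.
$$
\end{theorem}

So the theorems of Bergelson and Leibman fail along $k!\,2^m3^n$ for a single transformation and polynomials of degree at most $4$.

\subsection{Prescribed return times and nilsystems}
With a larger pattern, recurrence can be switched on or off independently at each element of the set.

\begin{theorem}\label{T:interpolation}
For every $d\in\N$ there exist a finite set $F\subset\Z^{d+1}$ containing $0$ and a constant $c>0$ with the following property. Let $R$ be contained in a product of $d$ coprime chains and let $B\subset R$. Then there exist a probability preserving action $(T^v)_{v\in\Z^{d+1}}$ on a space $(X,\mu)$ and a set $A$ with $\mu(A)>0$ such that
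$$
\mu\Bigl(\bigcap_{v\in F}T^{-rv}A\Bigr)\ \begin{cases}\geq c&\text{if }r\in B,\\ =0&\text{if }r\in R\setminus B.\end{cases}
$$
\end{theorem}

This applies to $\{k!\,2^m3^n\}$ with $d=3$. It follows that along \emph{every} sequence $(r_n)$ of distinct integers of this form, some multiple ergodic averages of commuting transformations fail to converge weakly: choose $B$ so that $\{n\colon r_n\in B\}$ has lower density $0$ and upper density $1$. The closest earlier result we know is that of Bri\"et and Green~\cite{BG}, who found a similar freedom for correlation sequences on a specially constructed set. In contrast, Le~\cite{Le} proved that nilsequences cannot interpolate all bounded functions on a sublacunary set such as $\{2^m3^n\}$.

Finally, we check that the obstructions above are invisible to nilsystems. This is a short extension of the Bohr recurrence theorem of~\cite{FHK} and rests on a proposition from that paper.

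\begin{theorem}\label{T:nil}
Let $\Sigma$ be a non-lacunary semigroup and let $K\subset\N$ contain a multiple of each positive integer. Let $X=G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a cocompact lattice. Let
$$
g(n)=b_1^{P_1(n)}\cdots b_\ell^{P_\ell(n)},\qquad b_j\in G,\quad P_j\in\Z[t],\quad P_j(0)=0.
$$
Then every $x\in X$ lies in the closure of $\{g(ks)x\colon k\in K,\ s\in\Sigma\}$.
\end{theorem}

Applying this to a diagonal point of a power of $X$ gives simultaneous returns. Thus, for translations of $X$, all the patterns of Theorems~\ref{T:main}--\ref{T:poly} occur in every non-empty open set with some $r=k!\,2^m3^n$.

\subsection{The method and its limits}
We color a point by the value, modulo a lattice in $\C$, of a sum of characters with one frequency for each $r\in R$. The frequencies are chosen so that the difference operator attached to $r$ annihilates or damps all terms except one.

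Colorings that keep a finite difference away from zero go back at least to Erd\H os, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{E}. We take from Alweiss~\cite{A} the idea of applying them to a sum of exponentials in which one term dominates the difference. Frequencies that are small on complementary parts of a semigroup were used by Maucourant~\cite{M} and by Badea and Grivaux~\cite{BGr}. The new point is that boundedly many such frequencies can isolate any one element of $R$.

Our results do not decide single recurrence, or multiple recurrence for powers, along $k!\,2^m3^n$. For arithmetic progressions in $\Z$, the difference operators with step $s$ multiply the character of frequency $\xi$ by a power of $e^{2\pi is\xi}-1$. If $\xi$ is irrational, Furstenberg's theorem prevents this from tending to $0$ along the semigroup, and so we do not expect the method to apply there.

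\subsection{Notation}
We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$, and $e(t)=e^{2\pi it}$. The distance from $t\in\R$ to $\Z$ is $\norm t$, so that
$$
4\norm t\leq|e(t)-1|\leq2\pi\norm t.
$$
The exponent of a prime $p$ in a non-zero integer $n$ is $\ord_p(n)$. Standard basis vectors are denoted by $u_i$.

\section{Colorings from a dominant frequency}\label{S:criterion}
\subsection{A criterion}
For $h=(h_1,\dots,h_m)\in(\Z^n)^m$, a \emph{parallelepiped with edges $h$} is a set of the form
$$
\{x+\epsilon_1h_1+\dots+\epsilon_mh_m\colon \epsilon\in\{0,1\}^m\},\qquad x\in\Z^n.
$$
For a function $Y$ from $\Z^n$ to an abelian group, put
$$
\partial_hY(x):=\sum_{\epsilon\in\{0,1\}^m}(-1)^{m-\epsilon_1-\dots-\epsilon_m}\,Y(x+\epsilon_1h_1+\dots+\epsilon_mh_m).
$$
For $\xi\in\R^n$, this operator multiplies the character $e(\xi\cdot x)$ by a constant of modulus
$$
W(\xi,h):=\prod_{j=1}^m|e(\xi\cdot h_j)-1|.
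$$

\begin{proposition}\label{P:criterion}
Let $I\subset\N$ and $c>0$, and for $r\in I$ let $h(r)\in(\Z^n)^m$ and $\xi_r\in\R^n$. Suppose that for every $s\in I$,
\begin{equation}\label{E:dominant}
W(\xi_s,h(s))\geq c\qquad\text{and}\qquad\sum_{r\in I,\ r\neq s}W(\xi_r,h(s))\leq\frac c2.
\end{equation}
Then some finite coloring of $\Z^n$ has no monochromatic parallelepiped with edges $h(s)$ for any $s\in I$.
\end{proposition}

\begin{proof}
We may assume that $I\neq\emptyset$, so that $c\leq2^m$. Let $\Lambda:=2^{m+2}\Z[i]$, and partition the flat torus $\C/\Lambda$ into finitely many cells of diameter less than $c/2^m$.

For a finite set $J\subset I$, let
$$
Y(x):=\sum_{r\in J}e(\xi_r\cdot x),
$$
and color $x$ by the cell that contains $Y(x)+\Lambda$. Let $s\in J$. By~\eqref{E:dominant}, for every $x$ we have
$$
\frac c2\leq|\partial_{h(s)}Y(x)|\leq2^m+\frac c2\leq2^{m+1},
$$
so $\partial_{h(s)}Y(x)$ is at distance at least $c/2$ from $\Lambda$. On the other hand, it is a sum of $2^{m-1}$ differences of values of $Y$ on the parallelepiped based at $x$. If that parallelepiped were monochromatic, the distance to $\Lambda$ would be less than $2^{m-1}c/2^m=c/2$. So the coloring works for all $s\in J$.

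The set of colors does not depend on $J$. Let $J$ increase to $I$ and take a pointwise limit of the colorings along a subsequence. The limit works for all $s\in I$.
\end{proof}

We use two reductions freely. If each of finitely many sets of values of $r$ is handled by a finite coloring, then the product coloring handles their union. A single value of $r$, for which the pattern has at least two points, is handled by coloring with residues modulo a large integer. So in proving Theorems~\ref{T:general} and~\ref{T:poly} we may discard finitely many elements of $R$ and split the rest into finitely many pieces.

\subsection{Products of chains}
Let $K_1,\dots,K_d$ be coprime chains. Each $r\in K_1\cdots K_d$ has a unique factorization $r=r_1\cdots r_d$ with $r_i\in K_i$, and subscripts on $r$ and $s$ refer to this factorization. Since each $K_i$ is totally ordered by divisibility,
\begin{equation}\label{E:order}
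s\nmid r\quad\Longrightarrow\quad s_i>r_i\ \text{ for some }i.
\end{equation}
If $K_i$ is a $p_i$-chain, then $s_i>r_i$ implies $p_ir_i\mid s_i$. In this case $p_i$ divides no element of the other chains.

\begin{lemma}\label{L:width}
Suppose that all prime factors of elements of $\Sigma$ are among the distinct primes $p_1,\dots,p_{d-1}$. Then $\{k!\,s\colon k\in\N,\ s\in\Sigma\}$ is contained in a product of $d$ coprime chains and has width at most $d$.
\end{lemma}

\begin{proof}
For $i<d$ let $K_i:=\{1,p_i,p_i^2,\dots\}$. Let $\kappa_k$ be the largest divisor of $k!$ that is coprime to $p_1\cdots p_{d-1}$, and let $K_d:=\{\kappa_k\colon k\in\N\}$. These are coprime chains and their product contains the given set. Choose another prime $p_d$. It divides $(k+p_d)!/k!$ for every $k$, so each of the $p_d$ sets $\{\kappa_k\colon k\equiv j\pmod{p_d}\}$ is a $p_d$-chain. These sets cover $K_d$.
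\end{proof}

\begin{lemma}\label{L:thin}
For every $\eta>0$, a product of $d$ coprime chains can be split into finitely many pieces $I$ such that
\begin{equation}\label{E:thin}
\sum_{r\in I,\ s\mid r,\ r\neq s}\frac sr\leq\eta\quad\text{for every }s\in I.
\end{equation}
\end{lemma}

\begin{proof}
Split according to the positions of $r_1,\dots,r_d$ in their chains, taken modulo an integer $L$. If $r,s$ lie in one piece and $s\mid r$, then $r_i$ comes $Ln_i$ places after $s_i$ for some $n_i\geq0$. These numbers determine $r$ given $s$, and $r/s\geq2^{L(n_1+\dots+n_d)}$. Hence the sum is at most $(1-2^{-L})^{-d}-1$, which is at most $\eta$ for large $L$.
\end{proof}

\section{Proofs of the non-recurrence results}\label{S:nonrecurrence}
Throughout this section we may assume that $R=K_1\cdots K_d$, where the $K_i$ are coprime and $K_i$ is a $p_i$-chain. We put $Q:=p_1\cdots p_d$.

\subsection{Proof of Theorem~\ref{T:general}}
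\subsubsection*{Part (i)}
Let $r\in R$. The integers $p_1r_1,\dots,p_dr_d$ are pairwise coprime and have product $Qr$. So there are integers $a_1,\dots,a_d$ with
\begin{equation}\label{E:partial}
\frac{a_1}{p_1r_1}+\dots+\frac{a_d}{p_dr_d}=\frac1{Qr}.
\end{equation}
Multiplying by $Qr$ and reducing modulo $p_i$ shows that $p_i\nmid a_i$. Define
$$
\xi_r:=\Bigl(\frac{a_1}{p_1r_1},\dots,\frac{a_d}{p_dr_d}\Bigr),\qquad
h(s):=\bigl(su_1,\dots,su_d,\ s(u_1+\dots+u_d)\bigr).
$$
The parallelepipeds with edges $h(s)$ are exactly the sets $x+s(\{0,1\}^d\cup\{1,2\}^d)$. By~\eqref{E:partial},
$$
W(\xi_r,h(s))=\Bigl|e\Bigl(\frac s{Qr}\Bigr)-1\Bigr|\ \prod_{i=1}^d\Bigl|e\Bigl(\frac{a_is}{p_ir_i}\Bigr)-1\Bigr|.
$$

If $s=r$, then $a_ir/(p_ir_i)$ has denominator exactly $p_i$, so
$$
W(\xi_r,h(r))\geq c:=4^{d+1}/Q^2.
$$
If $s\nmid r$, then by~\eqref{E:order} we have $p_ir_i\mid s$ for some $i$, and $W(\xi_r,h(s))=0$. If $s\mid r$, the first factor gives $W(\xi_r,h(s))\leq2^{d+1}\pi s/r$. Therefore~\eqref{E:dominant} holds on each piece given by Lemma~\ref{L:thin} with $\eta:=c/(2^{d+2}\pi)$, and Proposition~\ref{P:criterion} applies.

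\subsubsection*{Part (ii)}
Write $P(t)=t^jP_1(t)$ with $j\geq1$ and $P_1(0)\neq0$. After discarding finitely many elements of $R$, we have $P(r)\neq0$ on $R$, and there is a constant $C$ with $|P(s)/P(r)|\leq Cs/r$ whenever $s\leq r$ belong to $R$.

The exponent $\ord_{p_i}(r)=\ord_{p_i}(r_i)$ increases strictly with $r_i$. Once it exceeds $\ord_{p_i}(P_1(0))$, we have
\begin{equation}\label{E:ord}
\ord_{p_i}(P(r))=j\ord_{p_i}(r_i)+\ord_{p_i}(P_1(0)).
\end{equation}
This excludes only finitely many values of $r_i$. So we may work on a piece on which, for each $i$, either $r_i$ is constant or~\eqref{E:ord} holds throughout. Let $h(s):=(P(s)u_0,\dots,P(s)u_d)$ and
$$
\xi_r:=\Bigl(\frac1{2P(r)},\ p_1^{-\ord_{p_1}(P(r))-1},\ \dots,\ p_d^{-\ord_{p_d}(P(r))-1}\Bigr).
$$
Then $W(\xi_r,h(r))\geq2\cdot4^d/Q$. If $s\nmid r$, then~\eqref{E:order} and~\eqref{E:ord} give $\ord_{p_i}(P(s))>\ord_{p_i}(P(r))$ for some $i$, and $W(\xi_r,h(s))=0$. If $s\mid r$, then $W(\xi_r,h(s))\leq2^d\pi Cs/r$. We conclude by Lemma~\ref{L:thin} and Proposition~\ref{P:criterion}, as before.
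\qed

\subsection{Proof of Theorem~\ref{T:poly}}
We apply Proposition~\ref{P:criterion} in $\Z$ with
$$
h(s):=(s,s^2,\dots,s^{d+1}),\qquad c:=1/Q.
$$
Now a single real number $\xi_r$ has to do the work of $d+1$ coordinates. We construct it by successive approximations, so that it behaves like a different rational number at the scale of each power of $r$.

\subsubsection*{The pieces}
Put
$$
\delta:=\frac1{4(d+1)^2},\qquad\eta:=\frac1{2^{d+4}\pi Q}.
$$
Since $\sum_{r\in R}r^{-1/2}\leq(1-2^{-1/2})^{-d}<\infty$, we may discard finitely many elements and split the rest into finitely many pieces $I$ with the following properties.
\begin{enumerate}[(a)]
\item Every $r\in I$ is at least $64Q^2$, we have $\sum_{r\in I}r^{-1/2}\leq\eta$, and~\eqref{E:thin} holds.
\item There are $\tau_1,\dots,\tau_d\geq0$ such that $r^{\tau_i}\leq r_i<r^{\tau_i+\delta}$ for all $r\in I$ and all $i$.
\item Any $r,s\in I$ satisfy one of
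$$
s\geq r^{4d},\qquad r\geq s^{4d},\qquad r^{1-\delta}\leq s\leq r^{1+\delta}.
$$
\end{enumerate}
For (b), fix the integer parts of the numbers $\log r_i/(\delta\log r)$. For (c), fix the residue of $\lfloor\log\log r/\log(1+\delta)\rfloor$ modulo an integer $N$ with $(1+\delta)^{N-1}\geq4d$.

Fix such a piece. By (b) we have $\sum_i\tau_i\geq1-d\delta$. The pattern does not depend on the numbering of the chains, so we may assume that $\tau_d\geq1/(2d)$.

\subsubsection*{The frequencies}
Fix $r\in I$, and let
$$
I_r:=\{s\in I\colon s\geq r^{1-\delta}\},\qquad g_i:=\min_{s\in I_r}s_i,\qquad g:=g_1\cdots g_d.
$$
Then $g_i\mid s_i$ for all $s\in I_r$, and in particular $g_i\mid r_i$. By (b),
\begin{equation}\label{E:g}
g\geq r^{(1-\delta)(1-d\delta)}\geq r^{1-(d+1)\delta}\geq2.
\end{equation}
For $i=1,\dots,d$, put
$$
q_i:=p_i\,r_i^{i+1}\prod_{j\neq i}g_j^{i+1}.
$$
We have $q_i\geq g^{i+1}$, the fraction $r^{i+1}/q_i$ has denominator exactly $p_i$, and
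\begin{equation}\label{E:divides}
q_i\mid s^{i+1}\quad\text{whenever $s\in I_r$ and $s_i>r_i$.}
\end{equation}

Let $\theta_0:=1/(2r)$. For $i=1,\dots,d$ in turn, choose an integer $a_i$ not divisible by $p_i$ such that $\theta_i:=a_i/q_i$ satisfies $|\theta_i-\theta_{i-1}|\leq1/q_i$. This is possible because $p_i$ does not divide two consecutive integers. Set $\xi_r:=\theta_d$.

For $0\leq i<d$ we have $|\xi_r-\theta_i|\leq2g^{-(i+2)}$, and
$$
(i+1)(1+\delta)-(i+2)\bigl(1-(d+1)\delta\bigr)\leq-1+2(d+1)^2\delta=-\tfrac12.
$$
With~\eqref{E:g}, this gives
\begin{equation}\label{E:approx}
|s^{i+1}\xi_r-s^{i+1}\theta_i|\leq2r^{-1/2}\quad\text{for }0\leq i\leq d\text{ and }1\leq s\leq r^{1+\delta},
\end{equation}
the case $i=d$ being trivial.

\subsubsection*{The estimates}
We have $\norm{r\theta_0}=1/2$ and $\norm{r^{i+1}\theta_i}\geq1/p_i$ for $1\leq i\leq d$. Since $2r^{-1/2}\leq1/(4Q)$, it follows from~\eqref{E:approx} that $\norm{r\xi_r}\geq1/4$ and $\norm{r^{i+1}\xi_r}\geq1/(2p_i)$. Hence
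$$
W(\xi_r,h(r))\geq1/Q=c.
$$

Now let $s\in I$ with $s\neq r$. We go through the alternatives in (c).
\begin{itemize}
\item Suppose that $s\geq r^{4d}$. Then $s\in I_r$ and $s_d\geq s^{1/(2d)}\geq r^2>r_d$. By~\eqref{E:divides}, $s^{d+1}\xi_r$ is an integer, so $W(\xi_r,h(s))=0$.
\item Suppose that $r\geq s^{4d}$. Then $s\theta_0\leq r^{-1/2}$, and~\eqref{E:approx} gives $\norm{s\xi_r}\leq3r^{-1/2}$.
\item Suppose that $r^{1-\delta}\leq s\leq r^{1+\delta}$. If $s\nmid r$, then by~\eqref{E:order} and~\eqref{E:divides}, $s^{i+1}\theta_i$ is an integer for some $i\geq1$, and so $\norm{s^{i+1}\xi_r}\leq2r^{-1/2}$. If $s\mid r$, we use the bound $\norm{s\xi_r}\leq s/(2r)+2r^{-1/2}$.
\end{itemize}
Bounding the other $d$ factors of $W$ by $2$, we obtain in all cases
$$
W(\xi_r,h(s))\leq2^d\pi\Bigl(6r^{-1/2}+\frac sr\,\mathbf 1_{s\mid r}\Bigr).
$$
By (a), the sum over $r\in I\setminus\{s\}$ is at most $7\cdot2^d\pi\eta\leq c/2$. Thus~\eqref{E:dominant} holds, and Proposition~\ref{P:criterion} completes the proof.
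\qed

\section{Proof of the result on prescribed return times}
We prove Theorem~\ref{T:interpolation}, assuming as we may that $R=K_1\cdots K_d$ for coprime chains $K_i$. Here we do not split $R$ into pieces. A difference of high order takes the place of Lemma~\ref{L:thin}.

\subsection{The frequencies}
Choose $m\in\N$ with $2^d\sum_{n\geq2}n^{-m/2}\leq1/3$, and let
$$
F:=\{0,\dots,m\}\times\{0,1\}^d.
$$
For $s\in\N$, let $h(s)$ consist of $m$ copies of $su_0$ followed by $su_1,\dots,su_d$, and write $D_s:=\partial_{h(s)}$. Then
$$
D_sY(x)=\sum_{v\in F}c_vY(x+sv),
$$
where the integers $c_v$ do not depend on $s$, $c_0=\pm1$, and $\sum_v|c_v|=M:=2^{m+d}$.

Let $r\in R$, and let $r_i^+$ be the successor of $r_i$ in $K_i$. The rational number $r/r_i^+$ is not an integer, so $\norm{a_ir/r_i^+}\geq1/3$ for some $a_i\in\Z$. Put
$$
\xi_r:=\Bigl(\frac1{4r},\frac{a_1}{r_1^+},\dots,\frac{a_d}{r_d^+}\Bigr),\qquad w_r:=W(\xi_r,h(r))\geq2^{m/2}.
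$$
Let $s\in R$. By~\eqref{E:order}, $W(\xi_r,h(s))=0$ unless $s\mid r$. If $r=ns$ with $n\geq2$, then
$$
\frac{W(\xi_r,h(s))}{w_r}\leq2^d\Bigl(\frac{\pi}{2\sqrt2\,n}\Bigr)^m\leq2^dn^{-m/2}.
$$
So for every finite $J\subset R$, the function $Y_J(x):=\frac14\sum_{r\in J}w_r^{-1}e(\xi_r\cdot x)$ satisfies, for all $x$,
\begin{equation}\label{E:YJ}
\tfrac16\leq|D_sY_J(x)|\leq\tfrac13\quad(s\in J),\qquad|D_sY_J(x)|\leq\tfrac1{12}\quad(s\in R\setminus J).
\end{equation}

\subsection{The system}
Let $V:=\C/\Z[i]$, with $\norm{\cdot}$ the distance to $0$. Let $X$ be the set of all $y\colon\Z^{d+1}\to V$ such that, for every $x$,
$$
\norm{D_ry(x)}\geq\tfrac16\quad(r\in R\setminus B),\qquad\norm{D_ry(x)}\leq\tfrac1{12}\quad(r\in B).
$$
This set is compact and invariant under the shifts $T^vy(x):=y(x+v)$. It is non-empty, since by~\eqref{E:YJ} any finitely many of its defining conditions are satisfied by $Y_J$ modulo $\Z[i]$ for a suitable finite $J\subset R\setminus B$.

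The compact shift-invariant group
$$
H:=\{z\colon\Z^{d+1}\to V\ \text{such that}\ D_sz=0\text{ for all }s\in\N\}
$$
satisfies $X+H=X$. Take any shift-invariant probability measure on $X$, and let $\mu$ be its convolution with the Haar measure of $H$. Then $\mu$ is a shift-invariant probability measure on $X$. Define
$$
A:=\bigl\{y\in X\colon\norm{y(0)}<1/(6M)\bigr\}.
$$
As $H$ contains the constants, $\mu(A)>0$. If $y\in\bigcap_{v\in F}T^{-rv}A$, then $\norm{D_ry(0)}<1/6$. So this intersection is empty for $r\in R\setminus B$.

\subsection{The lower bound}
Let $r\in B$, and let
$$
N:=\Bigl\{t\in V^F\colon\sum_{v\in F}c_vt_v=0\Bigr\}.
$$
We claim that $z\mapsto(z(rv))_{v\in F}$ maps $H$ onto $N$. The monomials with exponent vectors in $F$ restrict to a basis of the complex functions on the grid $rF$. All of them except $x_0^mx_1\cdots x_d$ are annihilated by every $D_s$. The restrictions of these $|F|-1$ monomials therefore span the hyperplane $\sum_vc_vt_v=0$ of $\C^F$. Since $c_0=\pm1$, this hyperplane reduces modulo $\Z[i]$ onto $N$, proving the claim.

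Fix $y\in X$, and represent $D_ry(0)$ by $w\in\C$ with $|w|\leq1/12$. Define $b\in V^F$ by $b_v:=\sgn(c_v)w/M$. Then $b$ and $(y(rv))_{v\in F}$ lie in the same coset of $N$. By the claim, if $z$ is Haar distributed in $H$, then $((y+z)(rv))_{v\in F}$ is uniformly distributed on $b+N$. Since $\norm{b_v}\leq1/(12M)$, the probability that $y+z\in\bigcap_{v\in F}T^{-rv}A$ is at least the Haar measure $c$ of
$$
\bigl\{t\in N\colon\norm{t_v}<1/(12M)\text{ for all }v\in F\bigr\}.
$$
This is a neighborhood of $0$ in $N$, so $c>0$, and $c$ depends only on $d$. Integrating over $y$ completes the proof.
\qed

\section{Proof of the recurrence result for nilsystems}
We prove Theorem~\ref{T:nil} using the following consequence of Furstenberg's theorem.

\begin{proposition*}[{\cite[Proposition~4]{FHK}}]
Let $\Sigma$ be a non-lacunary semigroup and $\ell_1,\dots,\ell_n\in\N$. If a non-empty closed subset of $\T^n$ is mapped into itself by $(x_i)_i\mapsto(s^{\ell_i}x_i)_i$ for each $s\in\Sigma$, then it contains a point with rational coordinates.
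\end{proposition*}

\subsection{Polynomial orbits}
Replacing $\Gamma$ by a conjugate, we may assume that $x=\Gamma$. A \emph{filtration} is a sequence $G=G_1\supset\dots\supset G_t\supset G_{t+1}=\{1\}$ of closed connected subgroups such that $[G_i,G_j]\subset G_{i+j}$ and each $\Gamma_j:=\Gamma\cap G_j$ is cocompact in $G_j$. Let $\mathcal P$ be the set of sequences
$$
f(n)=f_1^{\binom n1}f_2^{\binom n2}\cdots f_t^{\binom nt},\qquad f_j\in G_j.
$$
It is standard that $\mathcal P$ is a group under pointwise multiplication and is preserved by the dilations $f(n)\mapsto f(sn)$ (see~\cite[Appendix~A]{GT}). If $D\geq1$ bounds the degrees of the $P_i$, take $G_j$ to be the $\lceil j/D\rceil$-th term of the lower central series. This is a filtration for which $g\in\mathcal P$.

Let $\Omega\subset X^\Z$ be the set of orbits $(f(n)\Gamma)_{n\in\Z}$ with $f\in\mathcal P$. Multiplying $f$ on the right by $\gamma^{\binom nj}$, where $\gamma\in\Gamma_j$, does not change its orbit. Evaluating at $n=1,\dots,j$ shows that this operation keeps $f_1,\dots,f_{j-1}$ and replaces $f_j$ by $f_j\gamma$. Performing it for $j=1,\dots,t$ in turn, we obtain two facts.
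\begin{enumerate}[(1)]
\item Every orbit has a representative whose coefficients lie in a fixed compact set. Hence $\Omega$ is compact.
\item If $f$ takes values in the group $G_t\Gamma$, then its orbit has a representative with all coefficients in $G_t$. Indeed, at step $j$ we have $f_j\in G_j\cap G_t\Gamma=G_t\Gamma_j$.
\end{enumerate}

\begin{lemma}\label{L:rational}
Let $A\subset\Omega$ be non-empty, closed, and invariant under the dilations by elements of $\Sigma$. Then there exist $\omega\in A$ and $q\in\N$ such that $\omega(qn)=\Gamma$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
We use induction on the length $t$ of the filtration, the case $t=0$ being trivial. Apply the induction hypothesis to $G/G_t$ and the projection of $A$. This gives $q\in\N$ and $\omega\in A$ such that $\omega(qn)$ lies in the fiber $G_t\Gamma/\Gamma$ for all $n$. As $G_t$ is central and connected, this fiber is a torus $Z=G_t/\Gamma_t$, which we write additively. By (2), there are $\alpha_1,\dots,\alpha_t\in Z$ with
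\begin{equation}\label{E:fiber}
\omega(qn)=n\alpha_1+n^2\alpha_2+\dots+n^t\alpha_t\quad\text{for all }n\in\Z.
\end{equation}

Let $A'$ be the set of all $(\alpha_1,\dots,\alpha_t)\in Z^t$ that satisfy~\eqref{E:fiber} for some $\omega\in A$. It is non-empty, and it is closed because $A$ is compact. Dilating $\omega$ by $s\in\Sigma$ shows that $A'$ is invariant under $(\alpha_j)_j\mapsto(s^j\alpha_j)_j$. By the proposition above, $A'$ contains a point of some finite order $q'$. The corresponding $\omega\in A$ satisfies $\omega(qq'n)=\Gamma$ for all $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:nil}}
Apply Lemma~\ref{L:rational} to the closure of the set of orbits $(g(sn)\Gamma)_{n\in\Z}$ with $s\in\Sigma$, and choose $k\in K$ divisible by $q$. Then $\Gamma=\omega(k)$ lies in the closure of $\{g(ks)\Gamma\colon s\in\Sigma\}$.
\qed

\end{document}
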